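\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
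\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:} {\it #2}\par\smallskip}

\begin{document}
\title[The spectral theorem for almost normal operators]{A sharp spectral theorem for quaternionic unbounded almost normal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47S05, 47B15, 47A55, 47A58}

\begin{abstract}
In this paper we remove the hypothesis of normality from the spectral theorem for quaternionic unbounded operators. For every closed densely defined operator $T$ we determine, up to an absolute constant, the least error in norm with which $T$ can be written as a spectral integral $\int_{\CC_j^+}p\,dE(p)$. The error is comparable to the sum of an index term and a defect given by a trace inequality for the self-commutator. The defect is at most $\|T^*T-TT^*\|^{1/2}$. The proof embeds $T$ approximately in a normal operator and then moves the spectrum of that operator to a lattice. It also applies to real and complex Hilbert spaces and to Clifford modules. As a consequence we obtain a Brown--Douglas--Fillmore theorem for quaternionic unbounded operators, with a bound of optimal order on the compact perturbation.
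\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In \cite{ACK}, Alpay, Colombo and Kimsey proved that a normal operator $T$ on a quaternionic Hilbert space $\cH$, bounded or not, has the representation
\begin{equation}
\label{eq:ACK}
T=\int_{\sigma_S(T)\cap\CC_j^+}p\,dE(p).
\end{equation}
Here $\sigma_S(T)$ is the $S$-spectrum, $j$ is an imaginary unit, and $\CC_j^+$ is the closed upper half of the plane $\CC_j=\RR+j\RR$. Other forms of this theorem were given in \cite{GMP,RS}, and Colombo and Kimsey \cite{CK} extended it to Clifford modules. All of these results require $T$ to be exactly normal. In this paper we treat arbitrary closed densely defined operators.

Normality is a fragile hypothesis. A bounded perturbation usually destroys it, and in quantum mechanics the real and imaginary parts of an operator often commute only up to a term of the order of Planck's constant. We therefore ask how accurately \eqref{eq:ACK} can hold for a given $T$. That is, we ask for the size of
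$$
\Delta(T)=\inf\Big\|T-\int_{\CC_j^+}p\,dE(p)\Big\|,
$$
where the infimum runs over all spectral measures and all compatible Hilbert bases. By \eqref{eq:ACK}, this is the distance from $T$ to the normal operators.

The obvious candidate is $\delta(T)=\|T^*T-TT^*\|^{1/2}$, but it fails in both directions. The creation operator has $\delta(T)=1$ and $\Delta(T)=\infty$, because its Fredholm index is not zero. The real matrix $\left(\begin{smallmatrix}t&1\\0&-t\end{smallmatrix}\right)$ has $\Delta(T)\le1$ and $\delta(T)^4=1+4t^2$.

Our main result uses two quantities, which are defined precisely in Section \ref{sec:prelim}. The first, $d(T)$, is the supremum over $\lambda\in\CC_j$ of the distance from $x\mapsto Tx-x\lambda$ to the invertible $\CC_j$-linear operators. It vanishes if $\sigma_S(T)\cap\CC_j$ has no interior, and also if $\cH$ is separable and $T$ has trivial index. The second, $\mu(T)$, is the least $r$ such that
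\begin{equation}
\label{eq:mu-intro}
|\tr(TFT^*-T^*FT)|\le r\,\|TF-FT\|_1+r^2\|F\|_1
\end{equation}
for all self-adjoint $F$ of finite rank with range in $\cD(T)$, where $\|\cdot\|_1$ is the trace norm. One always has $\mu(T)\le\delta(T)$. We prove that there is an absolute constant $C$ such that
\begin{equation}
\label{eq:main-intro}
\max\{\tfrac12\mu(T),\,d(T)\}\le\Delta(T)\le C\,(\mu(T)+d(T))
\end{equation}
for every closed densely defined $T$, see Theorems \ref{thm:general} and \ref{thm:main}. Normal operators are exactly those for which both sides vanish. The uniqueness of $E$ also survives, in an approximate form. It is natural to hope that single vectors can replace the operators $F$ in \eqref{eq:mu-intro}; Theorem \ref{thm:example} shows that they cannot. In Theorem \ref{thm:BDF} we characterize the compact perturbations of unbounded normal operators, and show that the perturbation can be chosen with norm at most $C\mu(T)+\eps$. We do not determine the best value of $C$.

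Our strategy has three parts. A duality argument replaces $T$ by a nearby operator whose self-commutator has norm of order $\mu(T)^2$. Next, we show that such an operator becomes nearly normal after a normal direct summand is added. Finally, we cancel this summand, which is where $d(T)$ enters.

We close with the relation to earlier work. Lin \cite{Lin} proved that almost normal complex matrices are close to normal ones. The closest result to \eqref{eq:main-intro} is due to Kachkovskiy and Safarov \cite{KS}. For a \emph{bounded} operator on a \emph{complex} Hilbert space they proved
$$
\max\{(5\|T\|)^{-1}\delta(T)^2,\ d(T)\}\le\Delta(T)\le C\,(\delta(T)+d(T)).
$$
They also treat $C^*$-algebras of real rank zero, which we do not. Their two bounds do not match. As far as we know, \eqref{eq:main-intro} is the first estimate with matching bounds, even for complex matrices. Lin's theorem for real and quaternionic matrices is due to Loring and S{\o}rensen \cite{LS}, and Herrera \cite{He1,He2} treats more general symmetries for bounded operators. For unbounded operators, Manuilov \cite{Man} constructed an integer obstruction, and we know of no earlier upper bound. Theorem \ref{thm:BDF} extends the normal-plus-compact theorem of Brown, Douglas and Fillmore \cite{BDF}, whose quantitative forms for bounded complex operators appear in \cite{BD,KS}. It also contains Ramesh's Weyl--von Neumann--Berg theorem for quaternionic normal operators \cite{Ra}.

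Our proof does not invoke Lin's theorem, but it borrows several ideas. The addition of a normal summand goes back to Davidson \cite{Da}. The scheme of punching holes in the spectrum and then cutting a grid is due to Friis and R{\o}rdam \cite{FR}. Its quantitative form, including formula \eqref{eq:Sc} below, comes from \cite{FS,KS}. Symmetries are preserved by working in a half plane and reflecting, as in \cite{He1}.

The paper is organized as follows. Section \ref{sec:prelim} contains preliminaries. In Section \ref{sec:defect} we study $\mu(T)$, in Section \ref{sec:dil} we construct the normal summand, and in Section \ref{sec:lattice} we cancel it. Section \ref{sec:ST} contains the spectral theorem for almost normal operators, and Section \ref{sec:compact} deals with compact perturbations.

\section{Preliminaries}
\label{sec:prelim}

Let $\cH$ be a right quaternionic Hilbert space and let $\mathbb S$ be the sphere of imaginary units. The $S$-spectrum $\sigma_S(T)$ of a closed right linear operator $T$ consists of those $s\in\HH$ for which $T^2-2\re(s)T+|s|^2I$ has no bounded, everywhere defined inverse. A Hilbert basis $\cN_j$ induces the left multiplication $px=\sum_{y\in\cN_j}yp\langle x,y\rangle$. The integrand in \eqref{eq:ACK} acts by this multiplication, and $E$ commutes with left multiplication by $j$. Integrals of this kind are normal operators.

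\begin{thm}[\cite{ACK}]
\label{thm:ACK}
If $T$ is a right linear normal operator on $\cH$ and $j\in\mathbb S$, then there exist a Hilbert basis $\cN_j$ and a unique spectral measure $E$ such that \eqref{eq:ACK} holds.
\end{thm}

Fix $j,k\in\mathbb S$ with $jk=-kj$, and identify $\CC_j$ with $\CC$. Right multiplication by $\CC_j$ and the $\CC_j$-component of the inner product make $\cH$ a complex Hilbert space $\cH_j$ with the same norm. The map $\kappa x=xk$ is antiunitary on $\cH_j$. An operator is right linear exactly when it is complex linear and commutes with $\kappa$, and the two notions of adjoint then agree. For $\lambda\in\CC_j$, the operator $T-\lambda$ on $\cH_j$ is $x\mapsto Tx-x\lambda$. Since
$$
T^2-2\re(\lambda)T+|\lambda|^2I=(T-\lambda)(T-\bar\lambda),\qquad \kappa(T-\lambda)\kappa^{-1}=T-\bar\lambda,
$$
the set $\sigma_S(T)\cap\CC_j$ is the ordinary spectrum $\sigma(T)$ of $T$ on $\cH_j$.

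The following setting covers this situation and several others.

\begin{defn}
Let $G$ be a finite group with a subgroup $G_0$ of index $1$ or $2$. A {\it $G$-space} is a complex Hilbert space on which $G$ acts, the elements of $G_0$ by unitary operators and the others by antiunitary operators. A {\it $G$-operator} is a complex linear operator that commutes with $G$. We define $G_0$-operators in the same way.
\end{defn}

If $G\ne G_0$, we fix $\kappa\in G\setminus G_0$. If $G=G_0$, statements about $\kappa$ are to be ignored. In the quaternionic case the space is $\cH_j$, with $G=\{\pm I,\pm\kappa\}$ and $G_0=\{\pm I\}$. For a real Hilbert space or a Clifford module, we complexify the underlying real Hilbert space. The group $G$ is then generated by complex conjugation and the right multiplications by the Clifford units. In each case the $G$-operators correspond to the right linear operators.

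If $Z$ is a normal $G$-operator and $f$ is a Borel function, then $f(Z)$ is a $G_0$-operator and
\begin{equation}
\label{eq:sharp}
\kappa f(Z)\kappa^{-1}=f^\sharp(Z),\qquad f^\sharp(z):=\overline{f(\bar z)}.
\end{equation}

For closed densely defined $A$ and $B$ we put $\|A-B\|=\infty$ unless $\cD(A)=\cD(B)$ and $A-B$ is bounded. We call $A$ {\it invertible} if it maps $\cD(A)$ bijectively onto the whole space. For bounded $B$, the statement $\|[B,A]\|\le\eps$ includes the requirement $B\cD(A)\subseteq\cD(A)$. All projections are orthogonal.

We call $T$ {\it admissible} if it is closed and densely defined and $\cD(T)=\cD(T^*)$. Every bounded perturbation of a normal operator is admissible. For admissible $T$ let
$$
q_T(x)=\|Tx\|^2-\|T^*x\|^2,\qquad x\in\cD(T).
$$
Then $T$ is normal if and only if $q_T=0$, see \cite{Sch}. Let $\cF_T$ be the real vector space of complex linear self-adjoint operators of finite rank with range in $\cD(T)$. If $F=\sum_n t_n\langle\cdot,x_n\rangle x_n\in\cF_T$ with orthonormal $x_n\in\cD(T)$, then $[T,F]=TF-(T^*F)^*$ has finite rank. We put
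$$
q_T(F)=\tr(TFT^*-T^*FT)=\sum_n t_n\,q_T(x_n).
$$

\begin{defn}
\label{def:quantities}
For a closed densely defined $G$-operator $T$, let
\begin{align*}
\Delta(T)&=\inf\{\|T-N\|:\ N\text{ is a normal $G$-operator}\},\\
d(T)&=\sup_{\lambda\in\CC}\ \inf\{\|T-\lambda-A\|:\ A\text{ is an invertible $G_0$-operator}\},\\
\delta(T)&=\sup\{|q_T(x)|^{1/2}:\ x\in\cD(T),\ \|x\|\le1\},\\
\mu(T)&=\inf\{r>0:\ |q_T(F)|\le r\|[T,F]\|_1+r^2\|F\|_1\text{ for all }F\in\cF_T\}.
\end{align*}
If $T$ is not admissible, we put $\delta(T)=\mu(T)=\infty$.
\end{defn}

Averaging $F$ over $G$ preserves $q_T(F)$ and does not increase either trace norm. Hence it is enough to test $G$-operators $F$ in the definition of $\mu(T)$, and in the quaternionic case right linear $F$ suffice.

We say that a right linear operator $T$ on $\cH$ has {\it trivial index} if $T-\lambda$ has index $0$ on $\cH_j$ whenever it is semi-Fredholm. Compact perturbations preserve this property. Indeed, a relatively compact perturbation of a closed semi-Fredholm operator is semi-Fredholm with the same index \cite[Theorem IV.5.26]{Kato}.

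\begin{lem}
\label{lem:d}
Let $T$ and $T'$ be closed densely defined $G$-operators.
\begin{enumerate}
\item[(i)] $d(T)\le d(T')+\|T-T'\|$, and $d(T)\le\Delta(T)$.
\item[(ii)] $d(T)\le\sup_\lambda\dist(\lambda,\CC\setminus\sigma(T))$.
\item[(iii)] If $T$ is a right linear operator with trivial index on a separable quaternionic Hilbert space, then $d(T)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (ii) and the first part of (i) are clear. If $N$ is normal, we may replace $z-\lambda$ by $\eps$ on the disc $|z-\lambda|<\eps$ in the functional calculus. This shows that $d(N)=0$, and the rest of (i) follows.

For (iii), let $A=T-\lambda=U|A|$ and $\eps>0$. The partial isometry $U$ intertwines the spectral projections of $|A|$ and $|A^*|$ for subsets of $(0,\infty)$. We claim that their spectral projections for $[0,\eps]$ have the same rank. If one of them has finite rank, then $A$ is semi-Fredholm, so $\dim\Ker A=\dim\Ker A^*$ and the claim follows. Otherwise both ranks are countably infinite. Now replace $A$, between these two spectral subspaces, by $\eps$ times a unitary operator. The result is invertible and lies within $2\eps$ of $A$.
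\end{proof}

\begin{lem}
\label{lem:diag}
Let $N$ be a right linear normal operator whose eigenvectors span $\cH_j$. Then $\cH$ has a Hilbert basis $\cN_j$ such that $Ny=yp_y$ with $p_y\in\CC_j^+$ for all $y\in\cN_j$. Thus $N=\int_{\CC_j^+}p\,dE(p)$, where $E(\sigma)$ projects onto the closed span of $\{y:p_y\in\sigma\}$.
\end{lem}

\begin{proof}
The map $\kappa$ sends $\Ker(N-\lambda)$ onto $\Ker(N-\bar\lambda)$. For $\im\lambda>0$ these two spaces are orthogonal, so a complex orthonormal basis of $\Ker(N-\lambda)$ is a quaternionic Hilbert basis of their sum. For real $\lambda$, the space $\Ker(N-\lambda)$ is a quaternionic subspace, and we take any Hilbert basis of it. The union of these bases is $\cN_j$.
\end{proof}

We call such an operator $N$ {\it diagonal}. The last lemma of this section collects some standard estimates. We write $\xi\cdot z=\re(\bar\xi z)$ and $\ZZ[i]=\ZZ+i\ZZ$.

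\begin{lem}
\label{lem:OL}
Let $Z$ be normal and let $P$ be a projection with $\|[P,Z]\|\le\eps$. The following statements hold, with constants $C_f$ depending only on $f$.
\begin{enumerate}
\item[(i)] $\|[P,e^{i\xi\cdot Z}]\|\le|\xi|\eps$ for $\xi\in\CC$.
\item[(ii)] If $f$ is smooth on $\CC$ and is compactly supported or $\ZZ[i]$-periodic, then $\|[P,f(Z-c)]\|\le C_f\eps$ for all $c\in\CC$.
\item[(iii)] If $f\in C_c^\infty(\CC)$, then $\sum_{c\in\frac12\ZZ[i]}\|[P,f(Z-c)]x\|^2\le C_f^2\eps^2\|x\|^2$.
\item[(iv)] If $A,B$ are self-adjoint and $f\in C_c^\infty(\RR)$, or if $A,B$ are unitary and $f$ is smooth on the circle, then $\|f(A)-f(B)\|\le C_f\|A-B\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Taking adjoints gives $\|[P,Z^*]\|\le\eps$, so $[P,\xi\cdot Z]$ is bounded by $|\xi|\eps$ on $\cD(Z)$. Differentiating $e^{-it\xi\cdot Z}Pe^{it\xi\cdot Z}x$ for $x\in\cD(Z)$ gives (i). Item (ii) follows by Fourier expansion of $f$. So does (iv), in view of $\|e^{itA}-e^{itB}\|\le|t|\|A-B\|$ and $\|A^n-B^n\|\le|n|\|A-B\|$, respectively.

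For (iii), write $f(z)=\int\hat f(\xi)e^{i\xi\cdot z}d\xi$. Then
$$
[P,f(Z-c)]x=\int e^{-i\xi\cdot c}\,v(\xi)\,d\xi,\qquad v(\xi)=\hat f(\xi)[P,e^{i\xi\cdot Z}]x.
$$
Up to a constant factor, these vectors are the Fourier coefficients of the periodic function $\sum_{m\in4\pi\ZZ[i]}v(\xi+m)$. By (i), this function is bounded by $C_f\eps\|x\|$. Parseval's identity completes the proof.
\end{proof}

\section{The defect of normality}
\label{sec:defect}

In this section we show that $\mu(T)$ is a lower bound for $2\Delta(T)$, and that a perturbation of size $\mu(T)$ reduces $\delta(T)$ to the size of $\mu(T)$. Let $T$ be admissible and let $S$ be bounded. Expanding the squares for $F$ of rank one, and using linearity, we obtain
\begin{equation}
\label{eq:expand}
q_{T-S}(F)=q_T(F)-2\re\tr(S^*[T,F])+q_S(F),\qquad F\in\cF_T.
\end{equation}
Moreover, $|q_S(F)|\le\|S\|^2\|F\|_1$.

\begin{thm}
\label{thm:dual}
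Let $T$ be an admissible $G$-operator.
\begin{enumerate}
\item[(i)] $\mu(T)\le\delta(T)$ and $\mu(T)\le2\Delta(T)$. Also, $\mu(T)=0$ if and only if $T$ is normal.
\item[(ii)] If $r>\mu(T)$, then there is a bounded $G$-operator $S$ with $\|S\|\le r/2$ and $\delta(T-S)\le2r$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $|q_T(F)|\le\delta(T)^2\|F\|_1$, so $\mu(T)\le\delta(T)$. If $T-S$ is normal, the left side of \eqref{eq:expand} vanishes, whence $\mu(T)\le2\|S\|$. Finally, $\mu(T)=0$ is equivalent to $q_T=0$. This proves (i).

For (ii), give the space of pairs of trace class operators the norm $r\|F_1\|_1+r^2\|F_2\|_1$. The real linear functional $([T,F],F)\mapsto q_T(F)$, defined for $F\in\cF_T$, has norm at most $1$. By the Hahn--Banach theorem there are bounded operators $B$ and $D$ with $\|B\|\le r$, $\|D\|\le r^2$ and
$$
q_T(F)=\re\tr(B^*[T,F])+\re\tr(DF),\qquad F\in\cF_T.
$$
Both $q_T$ and $\re\tr$ are invariant under conjugation by $G$. We may therefore average $B$ and $D$ over $G$, and assume that they are $G$-operators. With $S=B/2$, formula \eqref{eq:expand} becomes $q_{T-S}(F)=\re\tr(DF)+q_S(F)$. Hence $\delta(T-S)^2\le r^2+r^2/4$.
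\end{proof}

\section{Approximate normal dilations}
\label{sec:dil}

Throughout this section, $T$ is an admissible $G$-operator on a $G$-space $\cX$, and $\delta>0$ is a number with $\delta(T)\le\delta$. Then $q_T(x)=\langle Kx,x\rangle$ for a bounded self-adjoint $K$ with $\|K\|\le\delta^2$, and $T^*T=TT^*+K$. Put
$$
R_n=(I+T^*T/n)^{-1},\qquad \widetilde R_n=(I+TT^*/n)^{-1}.
$$
These contractions map $\cX$ into $\cD(T)$ and tend strongly to $I$. On $\cD(T)$ we have $TR_n=\widetilde R_nT$ and $T^*\widetilde R_n=R_nT^*$. Furthermore,
\begin{equation}
\label{eq:res}
\widetilde R_n-R_n=n^{-1}R_nK\widetilde R_n,\qquad \|TR_n\|\le\tfrac12\sqrt n,\qquad \|T^*R_n\|\le\tfrac12\sqrt n+\delta.
\end{equation}
The next lemma is proved by a regularization of the kind used in Nelson's commutator theorem.

\begin{lem}
\label{lem:XY}
The operators $(T+T^*)/2$ and $(T-T^*)/(2i)$ are essentially self-adjoint on $\cD(T)$. If $X$ and $Y$ are their closures, then $e^{isX}\cD(T)\subseteq\cD(Y)$ and
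$$
\|Ye^{isX}x-e^{isX}Yx\|\le\delta^2|s|\,\|x\|,\qquad x\in\cD(T),\ s\in\RR.
$$
\end{lem}

\begin{proof}
By \eqref{eq:res}, the commutator $[T,R_n]=n^{-1}R_nK\widetilde R_nT$ has norm at most $\delta^2/(2\sqrt n)$. Taking adjoints, the same bound holds for $[T^*,R_n]$, and hence for $[X,R_n]$ and $[Y,R_n]$ on $\cD(T)$. Let $B_n$ be the bounded extension of $[X,R_n]$. If $y\in\cD(X^*)$, then $R_ny\in\cD(T)$, and testing against $\cD(T)$ gives
$$
XR_ny=R_nX^*y+B_ny\longrightarrow X^*y.
$$
Thus $X=X^*$. In the same way $Y=Y^*$.

For $x,y\in\cD(T)$ we have $\langle Yx,Xy\rangle-\langle Xx,Yy\rangle=\langle Kx,y\rangle/(2i)$. Let $Y_n=R_nYR_n$. This operator is bounded and self-adjoint, and $Y_nx\to Yx$ for $x\in\cD(T)$. We use $R_nX=XR_n-B_n$ and $\|YR_n\|\le(\sqrt n+\delta)/2$ to get
$$
|\langle Y_nx,Xy\rangle-\langle Xx,Y_ny\rangle|\le\gamma_n\|x\|\|y\|,\qquad \gamma_n=\delta^2+\frac{\delta^3}{2\sqrt n}.
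$$
This inequality extends to $x,y\in\cD(X)$. Differentiating $\langle Y_ne^{isX}x,e^{isX}y\rangle$ in $s$, we obtain $\|[Y_n,e^{isX}]\|\le\gamma_n|s|$. Letting $n\to\infty$ gives
$$
|\langle e^{isX}x,Yy\rangle-\langle e^{isX}Yx,y\rangle|\le\delta^2|s|\,\|x\|\|y\|,\qquad x,y\in\cD(T).
$$
Since $\cD(T)$ is a core for $Y$, the lemma follows.
\end{proof}

\begin{thm}
\label{thm:absorb}
There exist a $G$-space $\cY$, a normal $G$-operator $M$ on $\cY$ and a normal $G$-operator $Z$ on $\cX\oplus\cY$ such that
$$
\|T\oplus M-Z\|\le12\,\delta.
$$
\end{thm}

\begin{proof}
We argue in two steps. The isometry in the first step is a version of the joint measurement of Arthurs and Kelly \cite{AK}. The second step is an Eilenberg swindle.

\step{1}{Embed $T$ approximately in a normal operator.}

Let $\cK=L^2(\CC;\cX)$ and let $Z_0$ be multiplication by $z=u+iv$. Put $(gf)(z)=g(f(z))$ for $g\in G_0$, and $(gf)(z)=g(f(\bar z))$ for the other $g\in G$. Then $Z_0$ is a normal $G$-operator. Let $\phi(t)=(\pi\delta^2/2)^{-1/4}e^{-t^2/\delta^2}$, so that $\|\phi\|_2=1$, $\|t\phi\|_2=\delta/2$ and $\|\phi'\|_2=1/\delta$. Define
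$$
(Vx)(u+iv)=\phi(Y-v)\phi(X-u)x.
$$
Integrating first in $v$ and then in $u$ shows that $V:\cX\to\cK$ is an isometry. It commutes with $G$, because $\phi$ is real and even, $\kappa X=X\kappa$ and $\kappa Y=-Y\kappa$.

Let $x\in\cD(T)$. By Lemma \ref{lem:XY} and Fourier inversion, $\phi(X-u)x\in\cD(Y)$. Plancherel's theorem, with the unitary Fourier transform, gives
$$
\int\|[Y,\phi(X-u)]x\|^2du=\int|\hat\phi(s)|^2\,\|[Y,e^{isX}]x\|^2ds\le\delta^2\|x\|^2.
$$
Now
\begin{align*}
uVx-VXx&=-\phi(Y-v)(X-u)\phi(X-u)x,\\
vVx-VYx&=-(Y-v)\phi(Y-v)\phi(X-u)x+\phi(Y-v)[Y,\phi(X-u)]x.
\end{align*}
The norms of these functions in $\cK$ are at most $\frac12\delta\|x\|$ and $\frac32\delta\|x\|$, respectively. Hence $Vx\in\cD(Z_0)$ and
$$
\|Z_0Vx-VTx\|\le2\delta\|x\|,\qquad \|Z_0^*Vx-VT^*x\|\le2\delta\|x\|.
$$
By duality, the second inequality shows that $V^*\cD(Z_0)\subseteq\cD(T)$ and that $TV^*-V^*Z_0$ is bounded by $2\delta$. Thus $P=VV^*$ satisfies $\|[P,Z_0]\|\le4\delta$.

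Identify $\cX$ with $P\cK$, and let $Z_1$ and $Z_2$ be the compressions of $Z_0$ to $P\cK$ and $(I-P)\cK$. We have shown that
$$
\|Z_1-T\|\le2\delta,\qquad \|Z_1\oplus Z_2-Z_0\|\le4\delta.
$$

\step{2}{Make the complementary summand normal.}

Let $Z=Z_0\oplus Z_0\oplus\cdots$, and let $\cY$ be the orthogonal complement of the first copy of $\cX$. The compression of $Z$ to $\cY$ is $Z_2\oplus Z_0\oplus Z_0\oplus\cdots$. It lies within $4\delta$ of
$$
Z_2\oplus Z_1\oplus Z_2\oplus Z_1\oplus\cdots.
$$
Exchanging the summands in pairs turns this operator into $Z_1\oplus Z_2\oplus Z_1\oplus Z_2\oplus\cdots$, which lies within $4\delta$ of $Z$. The exchange is unitary and commutes with $G$. So the compression of $Z$ to $\cY$ lies within $8\delta$ of a normal $G$-operator $M$. The off-diagonal part of $Z$ relative to $\cX\oplus\cY$ has norm at most $4\delta$, and the theorem follows.
\end{proof}

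\section{Moving the spectrum to a lattice}
\label{sec:lattice}

The aim of this section is Theorem \ref{thm:lattice}, which will allow us to discard the summand $M$. Let
$$
\Gamma=\{z\in\CC:\ \re z\in\ZZ\text{ or }\im z\in\ZZ\}
$$
be the square grid. Let $\Lambda_1$ be the set of centers of its squares and $\Lambda_2$ the set of midpoints of its edges. For $c\in\Lambda_2$, let $\zeta_c\in\{1,i\}$ be the direction of the edge through $c$.

Put $\varrho=1/10$. Fix a smooth even function $\alpha:\RR\to[0,1]$ that equals $1$ near $0$ and has support in $(-\varrho,\varrho)$. Put $\beta=\alpha(1-\alpha^2)$. Let $\omega(z)=z/|z|$, with $\omega(0)=1$. For a normal operator $Z$ and $c\in\CC$, we write
$$
a_c=\alpha(|Z-c|),\qquad b_c=\beta(|Z-c|),\qquad w_c=\omega(Z-c).
$$
All constants in $O(\cdot)$ are absolute, and the estimates refer to the operator norm.

\begin{lem}
\label{lem:surgery}
There is an absolute constant $\eta_0>0$ with the following property. Let $\Lambda$ be $\Lambda_1$ or $\Lambda_2$, and let $\eta\le\eta_0$. Let $Z$ be a normal $G$-operator, and let $P$ be a projection with $\|[P,Z]\|\le\eta$. Suppose that $U_c$, $c\in\Lambda$, are unitary $G_0$-operators commuting with $P$, that $\kappa U_c\kappa^{-1}=U_{\bar c}$, and that
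\begin{equation}
\label{eq:local}
\|[U_c,a_c]\|\le\eta,\qquad \|U_cb_c-w_cb_c\|\le\eta.
\end{equation}
Then there is a normal $G$-operator $Z'$ such that
$$
\|Z'-Z\|\le2\varrho,\qquad \|[P,Z']\|=O(\eta),\qquad \dist(\sigma(Z'),\Lambda)\ge\varrho.
$$
If, in addition, $\Lambda=\Lambda_2$, $\sigma(Z)\subseteq\Gamma$ and every $\bar\zeta_cU_c$ is self-adjoint, then $\sigma(Z')\subseteq\Gamma$.
\end{lem}

\begin{proof}
Let $\Pi_c$ be the spectral projection of $Z$ for the disc $|z-c|<\varrho$. The operator
\begin{equation}
\label{eq:Sc}
S_c=a_cU_ca_c+(I-a_c^2)w_c
\end{equation}
commutes with $\Pi_c$. Omitting the index $c$ and using \eqref{eq:local}, we find
\begin{align*}
S^*S&=aU^*a^2Ua+w^*bUa+(w^*bUa)^*+(I-a^2)^2\\
&=a^4+2ab+(I-a^2)^2+O(\eta)=I+O(\eta).
\end{align*}
Similarly,
$$
SS^*=aUa^2U^*a+aUbw^*+(aUbw^*)^*+(I-a^2)^2=I+O(\eta).
$$
For small $\eta_0$, the restriction of $S_c$ to $\Ran\Pi_c$ is therefore invertible. Its unitary polar part $\widetilde U_c$ differs from it by $O(\eta)$.

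Fix a smooth nondecreasing function $h$ with $h(t)=\varrho$ for $t\le\varrho$ and $h(t)=t$ for $t\ge2\varrho$. Put
$$
\psi(z)=h(|z|)\,(1-\alpha(|z|)^2)\,\omega(z)-z,\qquad \Psi(z)=\sum_{c\in\Lambda}\psi(z-c).
$$
The function $\psi$ is smooth and vanishes for $|z|\ge2\varrho$. Thus $\Psi$ is smooth and $\ZZ[i]$-periodic, and $\Psi^\sharp=\Psi$. Define
$$
Z'=\begin{cases}c+\varrho\,\widetilde U_c&\text{on }\Ran\Pi_c,\ c\in\Lambda,\\ Z+\Psi(Z)&\text{on the orthogonal complement of these spaces.}\end{cases}
$$
This operator is normal. It is a $G$-operator, since \eqref{eq:sharp} gives $\kappa\Pi_c\kappa^{-1}=\Pi_{\bar c}$ and $\kappa S_c\kappa^{-1}=S_{\bar c}$. For $\varrho\le|z-c|\le2\varrho$ we have $z+\Psi(z)=c+h(|z-c|)\,\omega(z-c)$. It follows that $\|Z'-Z\|\le2\varrho$ and $\dist(\sigma(Z'),\Lambda)\ge\varrho$.

Under the additional hypotheses, $\bar\zeta_cS_c$ is self-adjoint on $\Ran\Pi_c$. Hence $c+\varrho\widetilde U_c$ has its spectrum in $\{c\pm\varrho\zeta_c\}$. The map $z\mapsto z+\Psi(z)$ preserves $\Gamma$, so $\sigma(Z')\subseteq\Gamma$.

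It remains to estimate $[P,Z']$. The operator
$$
Z''=Z+\Psi(Z)+\varrho\sum_{c\in\Lambda}a_cU_ca_c
$$
equals $c+\varrho S_c$ on $\Ran\Pi_c$, and equals $Z'$ on the complement of these spaces. Hence $Z'-Z''=O(\eta)$. By Lemma \ref{lem:OL}(ii), $[P,\Psi(Z)]=O(\eta)$. The last sum equals $\Theta^*(\bigoplus_cU_c)\Theta$, where $\Theta x=(a_cx)_{c\in\Lambda}$ is a contraction. Lemma \ref{lem:OL}(iii) gives $(\bigoplus_cP)\Theta-\Theta P=O(\eta)$. Since $P$ commutes with every $U_c$, the commutator of $P$ with the sum is also $O(\eta)$.
\end{proof}

\begin{thm}
\label{thm:lattice}
There is an absolute constant $\eps>0$ with the following property. Let $Z$ be a normal $G$-operator and let $P$ be a projection commuting with $G$. Suppose that for every $\lambda\in\CC$ there is an invertible $G_0$-operator $A_\lambda$ that commutes with $P$ and satisfies $\|A_\lambda-(Z-\lambda)\|\le\eps$. Then there is a normal $G$-operator $N$ commuting with $P$ such that
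$$
\sigma(N)\subseteq\ZZ[i],\qquad \|N-Z\|\le2.
$$
\end{thm}

\begin{proof}
Comparison with $A_0$ gives $\|[P,Z]\|\le2\eps$. We modify $Z$ in four steps, taking $\eps$ as small as each step requires.

\step{1}{Open a hole at the center of each square.}

Let $c\in\Lambda_1$, and write $A_c=U_c|A_c|$. Then $U_c$ is a unitary $G_0$-operator commuting with $P$. The self-adjoint operators
$$
\begin{pmatrix}0&A_c^*\\A_c&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&(Z-c)^*\\Z-c&0\end{pmatrix}
$$
differ by at most $\eps$. Apply Lemma \ref{lem:OL}(iv) to them, with the even functions $\alpha$ and $\beta$ and the odd function $\beta\sgn$. Reading off the entries, we get
\begin{gather*}
\alpha(|A_c|)=a_c+O(\eps),\qquad \alpha(|A_c^*|)=a_c+O(\eps),\\
\beta(|A_c|)=b_c+O(\eps),\qquad U_c\beta(|A_c|)=w_cb_c+O(\eps).
\end{gather*}
As $U_c\alpha(|A_c|)=\alpha(|A_c^*|)U_c$, the inequalities \eqref{eq:local} hold with $\eta=O(\eps)$.

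If $G\ne G_0$, we use this construction only for $\im c>0$, and put $U_{\bar c}=\kappa U_c\kappa^{-1}$. This is consistent, because $\Lambda_1$ has no real points and $\kappa^2\in G_0$. By \eqref{eq:sharp}, the inequalities \eqref{eq:local} hold at $\bar c$ too. Let $Z_1$ be the operator given by Lemma \ref{lem:surgery}.

\step{2}{Retract the spectrum onto the grid.}

Fix a smooth, odd, nondecreasing function $s$ on $\RR$ with $s(t+1)=s(t)+1$ and $s(t)=0$ for $|t|\le(1-\varrho)/2$. Put $f(z)=s(\re z)+is(\im z)$. Then $f^\sharp=f$, and $f(z)-z$ is smooth, periodic and bounded by $1/\sqrt2$. Since $\varrho/\sqrt2>\varrho/2$, we have
\begin{equation}
\label{eq:retract}
\begin{aligned}
\dist(z,\Lambda_1)\ge\varrho\ &\Longrightarrow\ f(z)\in\Gamma,\\
z\in\Gamma,\ \dist(z,\Lambda_2)\ge\varrho\ &\Longrightarrow\ f(z)\in\ZZ[i].
\end{aligned}
\end{equation}
Thus $Z_2=f(Z_1)$ is a normal $G$-operator with spectrum in $\Gamma$. By Lemma \ref{lem:OL}(ii), $[P,Z_2]=O(\eps)$.

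\step{3}{Cut each edge and collapse the pieces.}

In this step $a_c$, $b_c$ and $w_c$ refer to $Z_2$. Fix a smooth, odd, nondecreasing function $\theta$ with $\theta(t)=t$ for $|t|\le1/5$ and $\theta(t)=\pi$ for $t\ge2/5$. For $c\in\Lambda_2$ and real $t,t'$, define
$$
u_c\big(c+(t+it')\zeta_c\big)=-1+(1+e^{i\theta(t)})\,\alpha(t').
$$
The function $u_c$ equals $e^{i\theta(t)}$ on the edge through $c$ and equals $-1$ on the rest of $\Gamma$. So $u_c(Z_2)$ is unitary, and $[P,u_c(Z_2)]=O(\eps)$ by Lemma \ref{lem:OL}(ii). Let $V_c$ be the unitary polar part of
$$
Pu_c(Z_2)P+(I-P)u_c(Z_2)(I-P).
$$
It is a $G_0$-operator commuting with $P$, and $V_c=u_c(Z_2)+O(\eps)$. Put
$$
W_c=\sgn\Big(\frac{V_c-V_c^*}{2i}\Big),\qquad U_c=\zeta_cW_c,
$$
where $\sgn0=1$. Then $W_c$ is self-adjoint and unitary.

For $\gamma\in C_c^\infty(-\varrho,\varrho)$, define $\tilde\gamma$ on the circle by $\tilde\gamma(e^{it})=\gamma(t)$, $|t|\le\pi$. Since $\sigma(Z_2)\subseteq\Gamma$, the choices $\gamma=\alpha$, $\beta$, $\beta\sgn$ give $\tilde\gamma(u_c(Z_2))=a_c$, $b_c$, $\bar\zeta_cw_cb_c$, respectively. By Lemma \ref{lem:OL}(iv), $\tilde\gamma(V_c)=\tilde\gamma(u_c(Z_2))+O(\eps)$. Now $W_c$ commutes with $\tilde\alpha(V_c)$, and $W_c\tilde\beta(V_c)=\widetilde{(\beta\sgn)}(V_c)$. Hence \eqref{eq:local} holds with $\eta=O(\eps)$.

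Suppose that $G\ne G_0$. For nonreal $c$ we use the construction in the upper half plane and reflect, as in Step 1. Reflection keeps $\bar\zeta_cU_c$ self-adjoint. If $c$ is real, then $\zeta_c=1$ and $u_c^\sharp=\bar u_c$ on $\Gamma$. Thus $\kappa V_c\kappa^{-1}=V_c^*$. Because $\kappa$ is antilinear, it commutes with $(V_c-V_c^*)/(2i)$, and hence with $U_c$.

Lemma \ref{lem:surgery} now gives a normal $G$-operator $Z_3$ whose spectrum lies in $\Gamma$ at distance at least $\varrho$ from $\Lambda_2$. Put $Z_4=f(Z_3)$. By \eqref{eq:retract} and Lemma \ref{lem:OL}(ii),
$$
\sigma(Z_4)\subseteq\ZZ[i],\qquad [P,Z_4]=O(\eps),\qquad \|Z_4-Z\|\le4\varrho+\sqrt2<1.9.
$$

\step{4}{Remove the remaining commutator.}

Let $E_m$, $m\in\ZZ[i]$, be the eigenprojections of $Z_4$. The $G$-operator
$$
P'=\sum_mE_mPE_m=\frac1{4\pi^2}\int_{[-\pi,\pi]^2}e^{i\xi\cdot Z_4}Pe^{-i\xi\cdot Z_4}\,d\xi
$$
commutes with $Z_4$. By Lemma \ref{lem:OL}(i), $P'=P+O(\eps)$. Let $Q$ be the spectral projection of $P'$ for $[1/2,\infty)$. Then $Q$ commutes with $Z_4$ and with $G$, and $Q=P+O(\eps)$.

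Put $B=PQ+(I-P)(I-Q)$. Then $B=I+O(\eps)$ and $BQ=PB$. Both $B$ and $B^*$ preserve $\cD(Z_4)$, and their commutators with $Z_4$ are $O(\eps)$. The unitary $G$-operator $W=B(B^*B)^{-1/2}$ satisfies $WQ=PW$. Expand $(B^*B)^{-1/2}$ in powers of $B^*B-I$. Since $Z_4$ is closed, the expansion shows that $W$ and $W^*$ preserve $\cD(Z_4)$ and that $[W,Z_4]=O(\eps)$. Therefore $N=WZ_4W^*$ commutes with $P$ and differs from $Z_4$ by $O(\eps)$.
\end{proof}

\section{The spectral theorem for unbounded almost normal operators}
\label{sec:ST}

We first combine the preceding three sections in the setting of $G$-spaces. This covers real, complex and quaternionic Hilbert spaces and Clifford modules, all with the same constant.

\begin{thm}
\label{thm:general}
There is an absolute constant $C_0$ such that every closed densely defined $G$-operator $T$ satisfies
$$
\max\{\tfrac12\mu(T),\,d(T)\}\le\Delta(T)\le C_0\,(\mu(T)+d(T)).
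$$
More precisely, for every $r>\mu(T)+d(T)$ there is a normal $G$-operator $N$, with spectrum in a square lattice, such that $\|T-N\|\le C_0r$.
\end{thm}

\begin{proof}
If $T$ is not admissible, then $\mu(T)=\Delta(T)=\infty$. So let $T$ be admissible. The lower bound is contained in Lemma \ref{lem:d}(i) and Theorem \ref{thm:dual}(i).

Let $r>\mu(T)+d(T)$. By Theorem \ref{thm:dual}(ii) there is a $G$-operator $T'$ with $\|T-T'\|\le r/2$ and $\delta(T')\le2r$. By Lemma \ref{lem:d}(i), $d(T')<2r$. Theorem \ref{thm:absorb} provides normal $G$-operators $M$ and $Z$ with $\|T'\oplus M-Z\|\le24r$. Let $P$ be the projection onto the first summand.

Since $d(M)=0$, for each $\lambda$ we can approximate $T'-\lambda$ and $M-\lambda$ within $2r$ by invertible $G_0$-operators. Their direct sum commutes with $P$ and lies within $26r$ of $Z-\lambda$. Put $\ell=26r/\eps$, with $\eps$ as in Theorem \ref{thm:lattice}, and apply that theorem to $Z/\ell$. We obtain a normal $G$-operator that commutes with $P$, has spectrum in $\ell\ZZ[i]$, and lies within $2\ell$ of $Z$. Its restriction $N$ to $\Ran P$ satisfies $\|T-N\|\le2\ell+25r$.
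\end{proof}

The next theorem is our main result. We use Theorem \ref{thm:ACK} in it only for operators that are exactly normal.

\begin{thm}
\label{thm:main}
Fix $j\in\mathbb S$. Let $T$ be a closed densely defined right linear operator on a quaternionic Hilbert space $\cH$, and suppose that $\mu(T)+d(T)<\infty$.
\begin{enumerate}
\item[(i)] There exist a Hilbert basis $\cN_j$ and a spectral measure $E$ such that
\begin{equation}
\label{eq:main}
\Big\|T-\int_{\CC_j^+}p\,dE(p)\Big\|\le2C_0\,(\mu(T)+d(T)).
\end{equation}
\item[(ii)] For every choice of $\cN_j$ and $E$, the left side of \eqref{eq:main} is at least $\max\{\frac12\mu(T),d(T)\}$. This remains true if $\mu(T)+d(T)=\infty$.
\item[(iii)] Suppose that the left side of \eqref{eq:main} is at most $r$. Then every point of $\sigma_S(T)\cap\CC_j^+$ is within $r$ of $\supp E$. Moreover, every $p\in\supp E$ satisfies $\inf_{\|x\|=1}\|Tx-xp\|\le r$.
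\item[(iv)] Suppose that $E$ and $E'$, each with its own basis, both represent $T$ with error at most $r$. Then, for Borel sets $\sigma,\tau\subseteq\CC_j^+$ at positive distance,
$$
\|E(\sigma)E'(\tau)\|\le\frac{C_1\,r}{\dist(\sigma,\tau)},
$$
where $C_1$ is an absolute constant.
\end{enumerate}
\end{thm}

\begin{proof}
If $\mu(T)=0$, then $T$ is normal and (i) is Theorem \ref{thm:ACK}. Otherwise, apply Theorem \ref{thm:general} with $r=2(\mu(T)+d(T))$. The resulting operator $N$ has discrete spectrum, so Lemma \ref{lem:diag} gives (i). Item (ii) is the lower bound in Theorem \ref{thm:general}.

Let $N=\int p\,dE(p)$. On $\cH_j$, the projection $E(\sigma)$ is the spectral projection of $N$ for $\sigma\cup\bar\sigma$. The first part of (iii) follows from the Neumann series and the equality $\|(N-\lambda)^{-1}\|=1/\dist(\lambda,\sigma(N))$. The second part holds because each point of $\sigma(N)$ is an approximate eigenvalue of $N$.

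For (iv) we use a theorem of Bhatia, Davis and McIntosh \cite{BDM}. It states that, for an absolute constant $c$, any bounded normal operators $A,B$ and any bounded $W$ satisfy
$$
\dist(\sigma(A),\sigma(B))\,\|W\|\le c\,\|AW-WB\|.
$$
Let $N'=\int p\,dE'(p)$, and suppose first that $\sigma$ and $\tau$ are bounded. Take for $A$ and $B$ the restrictions of $N$ and $N'$ to $\Ran E(\sigma)$ and $\Ran E'(\tau)$, and let $W=E(\sigma)E'(\tau)$. Then $AW-WB=E(\sigma)(N-N')E'(\tau)$ has norm at most $2r$. Also $\dist(\sigma\cup\bar\sigma,\tau\cup\bar\tau)=\dist(\sigma,\tau)$. This gives (iv) with $C_1=2c$. Unbounded sets are handled by exhaustion.
\end{proof}

\begin{cor}
\label{cor:main}
Let $T$ be an admissible right linear operator on $\cH$ with $\delta(T)<\infty$.
\begin{enumerate}
\item[(i)] If $R$ is the supremum of the radii of the discs in $\sigma_S(T)\cap\CC_j$, then $\Delta(T)\le C_0(\delta(T)+R)$.
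\item[(ii)] If $\cH$ is separable and $T$ has trivial index, then $\frac12\mu(T)\le\Delta(T)\le C_0\mu(T)\le C_0\delta(T)$. In particular, this holds for all quaternionic matrices.
\item[(iii)] Suppose that $\cD(T)$, with the graph norm, is compactly embedded in $\cH$. Then $T$ is Fredholm. If its index is zero, then $\Delta(T)\le C_0\delta(T)$. Otherwise $\Delta(T)=\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
Items (i) and (ii) follow from Theorem \ref{thm:general}, Theorem \ref{thm:dual}(i) and Lemma \ref{lem:d}. In (iii), both $|T|$ and $|T^*|$ have compact resolvent, so $\cH$ is separable and $T$ is Fredholm. Every bounded perturbation is relatively compact, and so preserves the index. If the index is zero, then (ii) applies. If not, no bounded perturbation of $T$ is invertible, and $d(T)=\infty$.
\end{proof}

The exponent $1/2$ in $\delta(T)=\|T^*T-TT^*\|^{1/2}$ is the only possible one in (ii), since $\Delta$ and $\delta$ are both homogeneous of degree one.

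A normal operator satisfies $\|Nx-xp\|=\|N^*x-x\bar p\|$ for all $p\in\HH$. Consequently,
\begin{equation}
\label{eq:pointwise}
\big|\,\|Tx-xp\|-\|T^*x-x\bar p\|\,\big|\le r\|x\|,\qquad x\in\cD(T),\ p\in\HH,
\end{equation}
holds with $r=2\Delta(T)$. This is a single-vector analogue of \eqref{eq:mu-intro}, and it would be a simpler measure of nonnormality. It cannot replace $\mu(T)$, however. The example below was suggested by the form bounds studied by Maz'ya and Verbitsky \cite{MV}.

\begin{thm}
\label{thm:example}
There is an admissible right linear operator $T$ such that $d(T)=0$ and \eqref{eq:pointwise} holds with $r=4$, but $\Delta(T)=\infty$.
\end{thm}

\begin{proof}
Let $\cH=L^2(\RR;\HH)$ and $B(t)=\max\{0,-\log|t|\}$. Define $Tx=x'+Bx$ on the Sobolev space $H^1$. The function $m(t)=\exp\int_0^tB$ and its reciprocal are bounded, with derivatives in $L^2$, so multiplication by either preserves $H^1$. Since $T=m^{-1}\frac d{dt}m$, the operator $T$ is admissible, with $T^*x=-x'+Bx$. Also $\|(T-\lambda)^{-1}\|\le c/|\re\lambda|$ for some $c$. Hence $d(T)=0$.

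Suppose that $\|T-N\|<\infty$ with $N$ normal. The resolvent bound confines $\sigma(N)$ to a vertical strip, so $N+N^*$ is bounded. Then $T+T^*=2B$ is bounded, which is false. Thus $\Delta(T)=\infty$.

Integration by parts gives
$$
q_T(x)=2\int_\RR B\,(|x|^2)'\,dt=2\int_0^1\frac{|x(t)|^2-|x(-t)|^2}{t}\,dt.
$$
By Hardy's inequality, $(x(t)-x(-t))/t$ has norm at most $2\sqrt2\,\|x'\|$ in $L^2(0,\infty)$. The Cauchy--Schwarz inequality then yields $|q_T(x)|\le8\|x\|\|x'\|$. Let $v=p-\re p$. Replacing $x(t)$ by $x(t)e^{-tv}$ does not change $|x|$, so
$$
|q_T(x)|\le8\,\|x\|\,\|x'-xv\|.
$$
The squares of the two norms on the left of \eqref{eq:pointwise} differ by $q_T(x)$. The sum of these two norms is at least $\|(Tx-xp)-(T^*x-x\bar p)\|=2\|x'-xv\|$. This proves \eqref{eq:pointwise} with $r=4$.
\end{proof}

\section{Compact perturbations}
\label{sec:compact}

In this section $\cH$ is a separable quaternionic Hilbert space, and all operators are right linear. We say that an admissible $T$ has {\it compact self-commutator} if $q_T(x)=\langle Kx,x\rangle$ for a compact self-adjoint $K$. The convexity argument in the following lemma is modeled on Arveson's construction of quasicentral approximate units \cite{Arv}.

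\begin{lem}
\label{lem:ess}
If $T$ has compact self-commutator and $\eps>0$, then there is a bounded operator $S$ of finite rank with $\delta(T-S)<\eps$.
\end{lem}

\begin{proof}
For a positive contraction $D$, let $\Phi(D)$ denote the form
$$
x\mapsto\langle DTx,Tx\rangle-\langle DT^*x,T^*x\rangle,\qquad x\in\cD(T),
$$
as well as the corresponding operator when this form is bounded. Let $\mathscr C$ be the set of all $\Phi(D)$ for which $D$ has finite rank and range in $\cD(T)$. It is a convex set of finite rank operators. We claim that $K$ lies in its ultraweak closure.

We use the notation of Section \ref{sec:dil}. Let $L_m$ be finite rank projections increasing to $I$. The operators $TR_n^{1/2}$ and $T^*R_n^{1/2}$ are bounded. Hence $\Phi(R_n^{1/2}L_mR_n^{1/2})\in\mathscr C$ tends ultraweakly to $\Phi(R_n)$ as $m\to\infty$. Next, the identities $TR_nT^*=n(I-\widetilde R_n)$ and $T^*\widetilde R_nT=n(I-R_n)$ on $\cD(T)$ give
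$$
\langle\Phi(R_n)x,x\rangle=\langle(R_n-\widetilde R_n)Tx,Tx\rangle+n\langle(\widetilde R_n-R_n)x,x\rangle.
$$
By \eqref{eq:res}, the operators $\Phi(R_n)$ are uniformly bounded. Since $R_n\to I$ strongly, $\langle\Phi(R_n)x,x\rangle\to q_T(x)$ for $x\in\cD(T)$. This proves the claim.

On the compact operators, the ultraweak topology is the weak topology of a Banach space. By Mazur's theorem there is $\Phi(D)\in\mathscr C$ with $\|K-\Phi(D)\|<\eps^2$. Put $B=(I-D)^{1/2}$ and $T'=BTB$. The operator $I-B$ has finite rank and range in $\cD(T)=\cD(T^*)$. So $T-T'$ extends to a bounded operator $S$ of finite rank, and $(T')^*=BT^*B$. Finally,
$$
q_{T'}(x)=\|BTBx\|^2-\|BT^*Bx\|^2=\langle(K-\Phi(D))Bx,Bx\rangle,
$$
whence $\delta(T')<\eps$.
\end{proof}

\begin{thm}
\label{thm:BDF}
There is an absolute constant $C_2$ such that, for every closed densely defined $T$ on $\cH$, the following statements are equivalent.
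\begin{enumerate}
\item[(i)] $T$ is the sum of a normal operator and a compact operator.
\item[(ii)] $T$ has trivial index, and $\inf\{\mu(T-S):S\text{ compact}\}=0$.
\item[(iii)] For every $\eps>0$ there is a diagonal operator $N$ such that $T-N$ is compact and $\|T-N\|\le C_2\,\mu(T)+\eps$.
\end{enumerate}
In particular, an operator with compact self-commutator satisfies {\rm (i)} and {\rm (iii)} if and only if it has trivial index.
\end{thm}

\begin{proof}
Clearly (iii) implies (i). Normal operators have trivial index, so (i) implies (ii). The last assertion follows from the equivalence and Lemma \ref{lem:ess}.

Assume (ii). We reduce the problem to matrices, as is done for bounded operators in \cite{BD}. By Lemma \ref{lem:d}(iii), $d(T-S)=0$ for every compact $S$. Theorem \ref{thm:general} and Lemma \ref{lem:diag} then show that, for every $\eta>0$,
\begin{equation}
\label{eq:star}
\|T-S-N\|<\eta\quad\text{for some compact $S$ and some diagonal $N$.}
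\end{equation}

\step{1}{Find finite rank projections that almost commute with $T$.}

Let $Q$ be a finite rank projection with range in $\cD(T)$, and choose $S$ and $N$ as in \eqref{eq:star}. Let $L_m$ project onto the first $m$ vectors of an eigenbasis of $N$. Then $\limsup_m\|[T,L_m]\|\le2\eta$. For $x\in\cD(T)$ we have $L_mx\to x$ in the graph norm of $N$, and hence in the graph norms of $T$ and $T^*$.

Let $Q'_m$ be the projection onto $L_m\Ran Q$. Apply the Gram--Schmidt process to the image under $L_m$ of an orthonormal basis of $\Ran Q$. This shows that $Q_m'-Q$, $T(Q_m'-Q)$ and $T^*(Q_m'-Q)$ tend to $0$ in norm. The projection $L_m-Q'_m$ is orthogonal to $Q$. Thus $Q+L_m-Q'_m$ is a finite rank projection that dominates $Q$ and has range in $\cD(T)$. It tends strongly to $I$ as $m\to\infty$, and its commutator with $T$ has norm less than $3\eta$ for large $m$.

Fix $\gamma>0$. By induction, we obtain finite rank projections $0=Q_0\le Q_1\le\cdots$, with ranges in $\cD(T)$, such that $Q_n\to I$ strongly and $\|[T,Q_n]\|\le2^{-n}\gamma$.

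\step{2}{Approximate the blocks.}

Put $P_n=Q_n-Q_{n-1}$, and let $T_n$ be the compression of $T$ to $\Ran P_n$. The operator
$$
S_0=\sum_{n\ge1}\big((I-Q_n)TP_n+P_nT(I-Q_n)\big)
$$
is compact, with $\|S_0\|\le2\gamma$, and $T_0:=T-S_0=\bigoplus_{n\ge1}T_n$.

Suppose that $R$ is bounded and $T_0-R$ is normal. Applying \eqref{eq:expand} to operators $F=P_nFP_n$, we get
$$
\mu(T_n)\le2\max\{\|RP_n\|,\|R^*P_n\|\}.
$$
This has two consequences. First, $\mu(T_n)\le2\Delta(T_0)\le2C_0\mu(T)+4\gamma$ for all $n$. Second, by \eqref{eq:star} we may take $R$ within any $\eta>0$ of a compact operator. Hence $\mu(T_n)\to0$.

Each $T_n$ acts on a finite dimensional space, so $d(T_n)=0$. By Theorem \ref{thm:main}(i) there are normal operators $N_n$ on $\Ran P_n$ with $\|T_n-N_n\|\le2C_0\mu(T_n)$. The operator $N=\bigoplus_nN_n$ is diagonal, and $T-N$ is compact. Moreover,
$$
\|T-N\|\le4C_0^2\,\mu(T)+(8C_0+2)\gamma.
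$$
Since $\gamma$ was arbitrary, (iii) holds with $C_2=4C_0^2$.
\end{proof}

By Theorem \ref{thm:dual}(i), every normal $N$ satisfies $\|T-N\|\ge\mu(T)/2$. The bound in (iii) is therefore optimal, up to the constant, for each individual operator $T$.

\begin{thebibliography}{99}

\bibitem{ACK} D. Alpay, F. Colombo and D. P. Kimsey, \emph{The spectral theorem for quaternionic unbounded normal operators based on the $S$-spectrum}, J. Math. Phys. \textbf{57} (2016), 023503; arXiv:1409.7010.

\bibitem{AK} E. Arthurs and J. L. Kelly, \emph{On the simultaneous measurement of a pair of conjugate observables}, Bell System Tech. J. \textbf{44} (1965), 725--729.

\bibitem{Arv} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. \textbf{44} (1977), 329--355.

\bibitem{BD} I. D. Berg and K. R. Davidson, \emph{Almost commuting matrices and a quantitative version of the Brown--Douglas--Fillmore theorem}, Acta Math. \textbf{166} (1991), 121--161.

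\bibitem{BDM} R. Bhatia, C. Davis and A. McIntosh, \emph{Perturbation of spectral subspaces and solution of linear operator equations}, Linear Algebra Appl. \textbf{52/53} (1983), 45--67.

\bibitem{BDF} L. G. Brown, R. G. Douglas and P. A. Fillmore, \emph{Unitary equivalence modulo the compact operators and extensions of $C^*$-algebras}, Lecture Notes in Math. \textbf{345}, Springer, 1973, 58--128.

\bibitem{CK} F. Colombo and D. P. Kimsey, \emph{The spectral theorem for normal operators on a Clifford module}, Anal. Math. Phys. \textbf{12} (2022); arXiv:2112.05201.

\bibitem{Da} K. R. Davidson, \emph{Almost commuting Hermitian matrices}, Math. Scand. \textbf{56} (1985), 222--240.

\bibitem{FS} N. Filonov and Y. Safarov, \emph{On the relation between an operator and its self-commutator}, J. Funct. Anal. \textbf{260} (2011), 2902--2932.

\bibitem{FR} P. Friis and M. R{\o}rdam, \emph{Almost commuting self-adjoint matrices -- a short proof of Huaxin Lin's theorem}, J. Reine Angew. Math. \textbf{479} (1996), 121--131.

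\bibitem{GMP} R. Ghiloni, V. Moretti and A. Perotti, \emph{Spectral representations of normal operators in quaternionic Hilbert spaces via intertwining quaternionic PVMs}, arXiv:1602.02661.

\bibitem{He1} D. Herrera, \emph{A projection characterization and symmetry bootstrap for elements of a von Neumann algebra that are nearby commuting elements}, arXiv:2412.20795.

\bibitem{He2} D. Herrera, \emph{Applications of the projection characterization and symmetry bootstrap for operators that are nearby commuting operators}, arXiv:2609.15057.

\bibitem{KS} I. Kachkovskiy and Y. Safarov, \emph{Distance to normal elements in $C^*$-algebras of real rank zero}, J. Amer. Math. Soc. \textbf{29} (2016), 61--80.

\bibitem{Kato} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{Lin} H. Lin, \emph{Almost commuting selfadjoint matrices and applications}, Fields Inst. Commun. \textbf{13} (1997), 193--233.

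\bibitem{LS} T. A. Loring and A. P. W. S{\o}rensen, \emph{Almost commuting orthogonal matrices}, J. Math. Anal. Appl. \textbf{420} (2014), 1051--1068.

\bibitem{Man} V. M. Manuilov, \emph{An invariant for pairs of almost commuting unbounded operators}, arXiv:funct-an/9702013.

\bibitem{MV} V. G. Maz'ya and I. E. Verbitsky, \emph{Infinitesimal form boundedness and Trudinger's subordination for the Schr\"odinger operator}, Invent. Math. \textbf{162} (2005), 81--136.

\bibitem{Ra} G. Ramesh, \emph{Weyl--von Neumann--Berg theorem for quaternionic operators}, arXiv:1511.08878.

\bibitem{RS} G. Ramesh and P. Santhosh Kumar, \emph{Spectral theorem for quaternionic normal operators: multiplication form}, Bull. Sci. Math. \textbf{159} (2020); arXiv:1603.00697.

\bibitem{Sch} K. Schm\"udgen, \emph{Unbounded self-adjoint operators on Hilbert space}, Graduate Texts in Math. \textbf{265}, Springer, 2012.

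\end{thebibliography}

\end{document}
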